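\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Proper crepant resolutions of quiver varieties\\ via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Kaplan--Schedler \cite{KS25} that upward-closed families of sets define proper crepant resolutions of Nakajima quiver varieties, one of which factors through no nontrivial projective partial resolution. There are two ingredients. The limit required by the valuative criterion has a closed formula in terms of shortest paths, which proves separatedness and properness together. For the example, a change of variables identifies the representations with points of a factorial hypersurface, so that maps to projective space can be read off from monomials. No stability conditions, orbit cones, or Kirwan surjectivity are needed.
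\end{abstract}

\section{Introduction}

\subsection{Proper crepant resolutions}

\noindent\underline{Background}: A resolution of singularities is proper, but it need not be projective. Under mild hypotheses, the projective crepant resolutions of a Nakajima quiver variety $\cM_0(Q,\alpha)$ all come from geometric invariant theory (GIT) \cite{BCS23}. Kaplan--Schedler obtained further resolutions by replacing the stable locus with an open set defined by an upward-closed family $\cI$ of subsets of $\{1,\ldots,n\}$. They proved that the quotient is always a proper crepant resolution \cite[Theorem 4.12]{KS25}. For one family with $n=5$, they showed that it factors through no nontrivial projective crepant partial resolution \cite[Theorem 4.1]{KS25}.

\medskip
\noindent\underline{Objective}: We reprove both theorems, in their full generality, by elementary arguments; they are Theorems \ref{t:general} and \ref{t:five} below. Besides textbook algebraic geometry, we use only the normality of $\cM_0(Q,\alpha)$, and the proof of properness does not use even that.

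\medskip
\noindent\underline{History}: Nonprojective crepant resolutions were constructed earlier by Arbo--Proudfoot \cite{AP16} for toric hyperk\"ahler varieties, using zonotopal tilings, and by Hubbard \cite{Hubbard} for hyperpolygon spaces, using Cox rings \cite{ADHL}. We know of no proof of the two theorems above other than the original one.

\subsection{Properness using shortest paths}

The quivers in question have vertices $x,1,\ldots,n,y$, all of dimension one. Given a representation over a discretely valued field, we must rescale it at the vertices so that it has a limit in the prescribed open set. View the valuations of the arrows as lengths, and let $d$ be the resulting directed distance. The exponents of the rescaling are forced to be
\[
h(j)=\min\{d(x,j),\ m+d(y,j)\}
\]
for an integer $m$. As $m$ grows, so does the set of $i\in\{1,\ldots,n\}$ at which the first term attains the minimum. This set enters $\cI$ exactly once, and that value of $m$ gives the unique limit (Lemma \ref{l:limit}).

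\subsection{Nonprojectivity using unique factorization}

When $Q$ has just one arrow from each of $x,y$ to each $i$, the moment map equations on our open set reduce to the single equation $\sum_i u_iv_ic_i=0$. This hypersurface is factorial, so a map from the resolution to projective space is given by polynomials of one common weight. That they have no common zero imposes linear inequalities on the weight (Lemma \ref{l:weights}). In the example with $n=5$, the only solution is zero.

\subsection{Relation to the work of Kaplan--Schedler \cite{KS25}}

The construction and the statements are theirs. So are the idea of checking properness by rescaling over a valuation ring, and the test representations and inequalities in Lemma \ref{l:weights}, which appear in \cite[Lemma 4.2]{KS25}. The proofs differ in three places.
\begin{itemize}
\item They prove separatedness through orbit cones and the $A_2$ property. They then prove properness by an iterative rescaling procedure in three stages, after a field extension. Lemma \ref{l:limit} replaces both arguments.
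\item They control line bundles on the resolution by comparing it with a GIT quotient, using a codimension estimate and the Kirwan surjectivity theorem of McGerty--Nevins \cite{MN18} (they mention tilting bundles as an alternative). Lemma \ref{l:ufd} replaces this.
\item They glue the quotient from open subsets of GIT quotients. We glue it from open subsets of affine spaces.
\end{itemize}
We also recover their criterion for the four-pointed star (Corollary \ref{c:four}). We do not revisit their other examples, or the $A_2$ property, which is not part of either theorem.

\subsection{Relation to other work}

Bia\l ynicki-Birula--Sommese \cite{BBS83} characterized compact geometric $\bC^\times$-quotients by \emph{sections}, which cut each limiting chain of orbits exactly once; see \cite{Zhang} for an algebraic treatment. Our choice of $m$ is an explicit instance of this principle, although we do not use their theorem. Reweighting a graph by distance functions is classical \cite[\S 8.2]{Schrijver}, and $m$ is a bottleneck extremum in the sense of Edmonds--Fulkerson \cite{EF70}.

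Charts indexed by spanning trees, and the description of invariants by monomials, are standard in toric hyperk\"ahler geometry; cf.\ \cite{HS02,AP16}. Passing to a factorial ring is the method of Cox rings, and Hubbard \cite{Hubbard} uses a similar complete intersection in $\bA^{3n}$ for hyperpolygon spaces. Finally, nonzero solutions of the inequalities in Lemma \ref{l:weights} are known as \emph{rough weights} in the theory of simple games. That the family with $n=5$ has none is known there; see \cite{GS11}.

\section{Preliminary results}

The ground field is $\bC$, and varieties are integral and separated. Write $[n]=\{1,\ldots,n\}$ and $I^c=[n]\setminus I$.

\subsection{Quiver varieties with all dimensions one}\label{ss:flows}

Let $Q=(Q_0,Q_1,s,t)$ be a connected quiver and let $\alpha=(1,\ldots,1)$. The double $\overline Q$ has a reverse arrow $a^*$ for every $a\in Q_1$. A representation $\rho$ assigns a scalar to each arrow of $\overline Q$. The \emph{value} of a path is the product of the scalars along it. The group $G_\alpha=(\bC^\times)^{Q_0}$ acts by multiplying the value of a path from $j$ to $k$ by $g_k/g_j$. The action factors through $T:=G_\alpha/\bC^\times$.

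Put $z_a:=\rho_a\rho_{a^*}$ for $a\in Q_1$, and consider the space of \emph{flows}
\[
H:=\Big\{z\in\bC^{Q_1}:\ \sum_{t(a)=j}z_a=\sum_{s(a)=j}z_a\ \text{ for all }j\in Q_0\Big\}.
\]
The zero fiber of the moment map and the affine quiver variety are
\[
Z:=\mu^{-1}(0)=\{\rho: z(\rho)\in H\},\qquad \cM_0:=\cM_0(Q,\alpha)=\Spec\bC[Z]^T.
\]
We use two elementary facts about flows. First, arbitrary values on the arrows outside a spanning tree extend uniquely to a flow. Second, $z_a$ vanishes identically on $H$ only if $a$ is a \emph{bridge}, meaning that $a$ lies on no undirected cycle.

\subsection{Three standard results}

\begin{thm}[{\cite[Theorem 1.1]{CB03}}]\label{t:normal}
The variety $\cM_0$ is normal.
\end{thm}

\begin{thm}[{Valuative criterion, \cite[7.2.3, 7.3.8]{EGA}}]\label{t:valuative}
A morphism $X\to M$ of schemes of finite type over $\bC$ is proper (in particular, separated) if the following holds. For every discrete valuation ring $R$ with fraction field $K$, and every morphism $\Spec R\to M$, each $M$-morphism $\Spec K\to X$ extends uniquely to an $M$-morphism $\Spec R\to X$.
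\end{thm}

\begin{thm}[{Nagata's criterion, \cite[Theorem 20.2]{Matsumura}}]\label{t:nagata}
A noetherian domain is factorial if it becomes factorial after inverting some prime elements.
\end{thm}

\subsection{The open subsets}\label{ss:open}

From now on $Q_0=\{x,1,\ldots,n,y\}$, and $Q_1$ is any finite set of arrows containing an arrow $x\to i$ and an arrow $y\to i$ for each $i\in[n]$. Let $\cI$ be an \emph{upward-closed} family of subsets of $[n]$, that is, one closed under taking supersets. Define
\[
\cJ:=\{J\subseteq[n]: J\cap I\neq\emptyset\text{ for all }I\in\cI\}.
\]
We assume throughout that $\cI$ and $\cJ$ are nonempty, so that both contain $[n]$. A set $J$ meets every member of $\cI$ exactly when $J^c$ contains none of them. Hence
\begin{equation}\label{e:dual}
J\in\cJ\iff J^c\notin\cI.
\end{equation}

\begin{defn}[{\cite[Definition 4.11]{KS25}}]\label{d:U}
Let $A(\rho)$ and $B(\rho)$ be the sets of $i\in[n]$ which receive a path of nonzero value from $x$ and from $y$, respectively. Set
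\[
U:=\{\rho\in Z:\ A(\rho)\in\cI,\ \ B(\rho)\in\cJ,\ \ A(\rho)\cup B(\rho)=[n]\}.
\]
\end{defn}

The set $U$ is a union of nonvanishing loci of monomials. So it is open and $T$-stable, and the same conditions describe its points over any field containing $\bC$.

\section{Constructions for stars}\label{s:stars}

In this section $n\geq3$, and $Q_1$ consists of exactly the $2n$ arrows $x\to i$ and $y\to i$. Viewing $y$ as a framing vertex, this is the framed \emph{$n$-pointed star}.
\[
\begin{tikzpicture}[every node/.style={circle,draw,thick,inner sep=0.4ex}]
\node[fill=blue!20] (x) at (3,-1.4) {$x$};
\node[fill=red!20] (y) at (3,1.4) {$y$};
\foreach \i in {1,...,5}{
\node[fill=black!15] (v\i) at (\i,0) {\i};
\draw[->,thick,shorten >=1mm,shorten <=1mm] (x)--(v\i);
\draw[->,thick,shorten >=1mm,shorten <=1mm] (y)--(v\i);}
\end{tikzpicture}
\]

\subsection{The five-pointed star}

\begin{thm}[{\cite[Theorem 4.1]{KS25}}]\label{t:five}
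Let $n=5$, and let $\cI$ consist of the sets containing $\{1,2\}$ or $\{3,4,5\}$.
\begin{itemize}
\item[(a)] The geometric quotient $X=U/\!/G_\alpha$ exists, and the canonical map $\pi:X\to\cM_0$ is a proper crepant resolution.
\item[(b)] If $\pi$ factors through a projective birational morphism of varieties $Y\to\cM_0$, then $Y\to\cM_0$ is an isomorphism.
\end{itemize}
\end{thm}

Part (a) holds for every $n$ and $\cI$ by Theorem \ref{t:general}, whose proof does not use this section. We deduce (b) from it by two lemmas, valid for all $n\geq3$ and all $\cI$.

\begin{lem}\label{l:ufd}
The variety $U$ is $T$-equivariantly isomorphic to an open subset of
\[
V:=\Big\{\sum_{i=1}^n u_iv_ic_i=0\Big\}\subseteq\bA^{3n}.
\]
Here $u_i,v_i$ are the values of the arrows $x\to i$, $y\to i$, and $T$ scales $c_i$ so that $u_iv_ic_i$ is invariant. The ring $\bC[V]$ is factorial, and its units are constant.
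\end{lem}

\begin{proof}
Write $u_i^*,v_i^*$ for the values of the reverse arrows. On $U$ we have $(u_i,v_i)\neq(0,0)$, since some nonzero path enters $i$. So the equation $u_iu_i^*+v_iv_i^*=0$ at the vertex $i$ says that
\[
(u_i^*,v_i^*)=c_i\,(v_i,-u_i)
\]
for a unique regular function $c_i$. The equations at $x$ and $y$ both become the equation of $V$.

A sum of two or more of the terms $u_iv_ic_i$ is irreducible, being a linear form in the $c_i$ with coprime coefficients. As $n\geq3$, it follows that $\bC[V]$ is a domain in which $u_1$ and $v_1$ are prime. After inverting them we can solve for $c_1$, which leaves a localization of a polynomial ring. So $\bC[V]$ is factorial by Theorem \ref{t:nagata}. Its units are constant because it is a nonnegatively graded domain with degree zero part $\bC$.
\end{proof}

\begin{lem}\label{l:weights}
For every morphism $\varphi:X\to\bP^N$ there are integers $w_1,\ldots,w_n\geq0$ and $q$ with the following properties, where $w(I):=\sum_{i\in I}w_i$.
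\begin{itemize}
\item[(i)] We have $w(I)\geq q$ for $I\in\cI$, and $w(I)\leq q$ for $I\notin\cI$.
\item[(ii)] If $w=0$ and $q=0$, then $\varphi$ factors through $\pi$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{l:ufd}, we can write the composite $U\to X\to\bP^N$ as $(f_0:\cdots:f_N)$, where the $f_\ell\in\bC[V]$ have no common factor. This tuple is unique up to a constant. The $f_\ell$ have no common zero on $U$: in the local ring at a point where the map is regular, one of them divides all the others, and so is a unit by coprimality.

Since the map is invariant, uniqueness shows that $T$ scales all the $f_\ell$ by the same character. Write this character as $g_x^{-q}\,g_y^{\,q-w([n])}\prod_i g_i^{w_i}$. Each $f_\ell$ is a linear combination of monomials with this character. Those not involving any $c_i$ are
\begin{equation}\label{e:monomials}
\prod_{i}u_i^{p_i}v_i^{w_i-p_i},\qquad 0\leq p_i\leq w_i,\qquad \sum_i p_i=q.
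\end{equation}
So at each point of $U$ with $c=0$, one of the monomials \eqref{e:monomials} is nonzero.

If $I\in\cI$, take a point with $c=0$, all $v_i\neq0$, and $u_i\neq0$ exactly for $i\in I$. It has $A=I$ and $B=[n]$, so it lies in $U$. A monomial \eqref{e:monomials} which is nonzero there has $p_i=0$ for $i\notin I$. Thus all $w_i\geq0$, and $q\leq w(I)$.

If $I\notin\cI$, take a point with $c=0$, all $u_i\neq0$, and $v_i\neq0$ exactly for $i\notin I$. It lies in $U$ by \eqref{e:dual}. A monomial which is nonzero there has $p_i=w_i$ for $i\in I$, so $q\geq w(I)$. This proves (i).

If $w=0$ and $q=0$, the $f_\ell$ descend to functions on $X$. Since $\pi$ is proper and birational with normal target, it is surjective and $\Gamma(X,\cO_X)=\bC[\cM_0]$. So the $f_\ell$ are functions on $\cM_0$ without a common zero, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:five}(b)]
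Embed $Y$ as a closed subvariety of $\cM_0\times\bP^N$. Write the map $X\to Y$ as $(\pi,\varphi)$, and apply Lemma \ref{l:weights} to $\varphi$. Both $\sigma:=w_1+w_2$ and $\sigma':=w_3+w_4+w_5$ are at least $q$. The six sets with one element from $\{1,2\}$ and two from $\{3,4,5\}$ are not in $\cI$. Adding their inequalities gives
\[
3\sigma+4\sigma'\leq 6q\leq3\sigma+3\sigma'.
\]
Hence $\sigma'=0$. Then $0\leq3\sigma\leq6q\leq6\sigma'=0$, so $w=0$ and $q=0$. Therefore $\varphi=\psi\circ\pi$ for some $\psi:\cM_0\to\bP^N$. As $\pi$ is surjective, $Y$ contains the graph of $\psi$. This graph is closed and has the same dimension as $Y$, so it equals $Y$.
\end{proof}

\subsection{The four-pointed star}

The same computation gives a second result of \cite{KS25}, which is not needed for the main theorems.

\begin{cor}\label{c:four}
Let $n=4$ and $\{i,j,k,\ell\}=[4]$. If $\cI$ contains $\{i,k\}$ and $\{j,\ell\}$, but neither $\{i,j\}$ nor $\{k,\ell\}$, then $\pi$ is not projective.
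\end{cor}

\begin{proof}
Suppose that $(\pi,\varphi):X\to\cM_0\times\bP^N$ is an embedding. Lemma \ref{l:weights}(i) gives $2q\leq w(\{i,k\})+w(\{j,\ell\})=w(\{i,j\})+w(\{k,\ell\})\leq2q$. So $w(I)=q$ for $I=\{i,k\}$. Consider all the points used for this $I$ in the proof of that lemma. Only one monomial \eqref{e:monomials} is nonzero on them, so $\varphi$ is constant there. So is $\pi$, since all reverse arrows vanish. But the invariant $u_iv_k/(u_kv_i)$ is not constant on these points, a contradiction.
\end{proof}

\begin{rem}
This is the criterion of \cite[Theorem 3.2]{KS25}. There a sign is attached to each two-element set $I$. The open set $U_s$ is given by $A\cup B=[4]$ and $|A|,|B|\geq2$, together with $A\neq I$ when $I$ has sign $+$, and $B\neq I^c$ when $I$ has sign $-$. By \eqref{e:dual}, this is $U$ for the family $\cI$ consisting of the pairs of sign $-$ and all sets of size at least three.
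\end{rem}

\section{Constructions for general quivers}

\subsection{The general theorem}

We return to the setting of Section \ref{ss:open}, in which $Q$ may have arbitrary additional arrows, including loops.

\begin{thm}[{\cite[Theorem 4.12]{KS25}}]\label{t:general}
Let $\cI$ be upward-closed, with $\cI$ and $\cJ$ nonempty, and let $U$ be as in Definition \ref{d:U}. Then the geometric quotient $X=U/\!/G_\alpha$ exists, and the canonical map $\pi:X\to\cM_0$ is a proper crepant resolution of singularities.
\end{thm}

\subsection{Proof of Theorem \ref{t:general}}

There are four steps:
\begin{enumerate}
\item[(1)] $X$ exists as a smooth symplectic scheme;
\item[(2)] $X$ is irreducible and $\pi$ is birational;
\item[(3)] $\pi$ is separated and proper;
\item[(4)] $\pi$ is crepant.
\end{enumerate}

\subsubsection{The quotient}

Let $\tau$ be a spanning tree of $Q$, together with a choice of $a$ or $a^*$ for each of its edges $a$. Let $Z_\tau\subseteq Z$ be the open set where the chosen arrows are nonzero, and let $S_\tau\subseteq Z_\tau$ be the locus where they equal $1$. Rescaling outward from a root of the tree shows that $T\times S_\tau\to Z_\tau$ is an isomorphism.

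On $S_\tau$, the unchosen arrow of a tree edge $a$ has value $z_a$. The flow equations express these values in terms of the $z_b$ with $b$ outside the tree, and impose nothing else. So $S_\tau$ is an affine space with coordinates $\rho_b,\rho_{b^*}$ for $b$ outside the tree, and $z:S_\tau\to H$ is surjective.

For $\rho\in U$, the sets $A(\rho)$ and $B(\rho)$ meet and cover $[n]$. So the nonzero arrows form a connected graph on $Q_0$, and $\rho$ lies in some $Z_\tau$. Glue the open sets $U\cap S_\tau$ by identifying points in the same orbit. The transition maps are rescalings by regular $T$-valued functions, and they satisfy the cocycle condition because these rescalings are unique. We obtain a smooth scheme $X$ of finite type and a Zariski locally trivial principal $T$-bundle $U\to X$. In particular, this is a geometric quotient, and the invariant map $U\to\cM_0$ descends to $\pi$.

The form $\sum_{a\in Q_1}d\rho_a\wedge d\rho_{a^*}$ restricts to the standard symplectic form on each $S_\tau$. Rescaling by a $T$-valued function $g$ changes it by
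\[
\sum_{a\in Q_1}d\log(g_{t(a)}/g_{s(a)})\wedge dz_a,
\]
which is zero because $z$ is a flow. So these forms glue to a symplectic form $\omega$ on $X$.

\subsubsection{Birationality}

Let $Z^\circ\subseteq Z$ be the locus where $\rho_a\neq0$ for all $a\in Q_1$, with no condition on the reverse arrows. It lies in $U$, since $A=B=[n]$ there. The functions $\rho_a,z_a$ identify it with $(\bC^\times)^{Q_1}\times H$.

We claim that $Z^\circ$ is dense in $U$, so that $X$ is irreducible. It suffices to show that no $\rho_a$ with $a\in Q_1$ vanishes identically on an $S_\tau$ that meets $U$. On $S_\tau$, the function $\rho_a$ is $1$, a coordinate, or $z_a$, so only a bridge can vanish identically. If $n\geq2$, there are no bridges. If $n=1$, a bridge must be the given arrow $x\to1$ or $y\to1$, and it is then nonzero on $U$ because $A=B=\{1\}$.

Now we compare functions on $\cM_0$ with those on the affine open set $Z^\circ/T\subseteq X$. For $\lambda\in\bZ^{Q_1}$, put
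\[
r^\lambda:=\prod_{\lambda_a>0}\rho_a^{\lambda_a}\prod_{\lambda_a<0}\rho_{a^*}^{-\lambda_a},\qquad
\rho^\lambda:=\prod_{a\in Q_1}\rho_a^{\lambda_a}.
\]
Every monomial in the arrows of $\overline Q$ is some $r^\lambda$ times a monomial in the $z_a$. It is invariant exactly when $\lambda\in\Lambda:=H\cap\bZ^{Q_1}$. Therefore
\[
\bC[\cM_0]=\sum_{\lambda\in\Lambda}\bC[H]\,r^\lambda,\qquad
\bC[Z^\circ/T]=\bigoplus_{\lambda\in\Lambda}\bC[H]\,\rho^\lambda,\qquad
\pi^*r^\lambda=\Big(\prod_{\lambda_a<0}z_a^{-\lambda_a}\Big)\rho^\lambda .
\]
The product in parentheses is a nonzero polynomial on $H$, as one sees by evaluating it at $z=\lambda$. So $\pi^*$ is injective and induces an isomorphism of fraction fields.

\subsubsection{Separatedness and properness}

Let $R\supseteq\bC$ be a discrete valuation ring with fraction field $K$ and uniformizer $\varpi$. Given $\rho\in Z(K)$ and $h:Q_0\to\bZ$, let $\rho^h$ be the result of acting on $\rho$ by $(\varpi^{-h(j)})_{j\in Q_0}$. This adds $h(j)-h(k)$ to the valuation of each path from $j$ to $k$.

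\begin{lem}\label{l:limit}
Suppose that $\rho\in U(K)$ and that every closed path has value in $R$. Then there is exactly one $h:Q_0\to\bZ$ with $h(x)=0$ and $\rho^h\in U(R)$.
\end{lem}

\begin{proof}
Let $d(j,k)\in\bZ\cup\{\infty\}$ be the least valuation of a path from $j$ to $k$. The minimum exists, since deleting a closed subpath never increases the valuation. We have $d(j,j)=0$, and $d$ satisfies the triangle inequality. The representation $\rho^h$ has entries in $R$ if and only if
\begin{equation}\label{e:potential}
h(k)\leq h(j)+d(j,k)\qquad\text{for all }j,k\in Q_0.
\end{equation}
In that case, its reduction $\bar\rho$ modulo $\varpi$ has a nonzero path from $j$ to $k$ exactly when equality holds for this pair. Since $U$ is open, $\rho^h\in U(R)$ if and only if $\bar\rho$ is a point of $U$.

For $m\in\bZ$, put
\[
I_m:=\{i\in[n]:\ d(x,i)\leq m+d(y,i)\}.
\]
Because $\rho\in U(K)$, for each $i$ at least one of $d(x,i)$ and $d(y,i)$ is finite. So the sets $I_m$ increase with $m$, from $B(\rho)^c\notin\cI$ for $m\ll0$ to $A(\rho)\in\cI$ for $m\gg0$. As $\cI$ is upward-closed, there is exactly one integer $m$ such that
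\begin{equation}\label{e:threshold}
I_m\in\cI\quad\text{and}\quad I_{m-1}\notin\cI.
\end{equation}

\emph{Uniqueness.} Let $h$ satisfy \eqref{e:potential} and $h(x)=0$, and put $m:=h(y)$. Then $A(\bar\rho)\cup B(\bar\rho)=[n]$ if and only if
\begin{equation}\label{e:formula}
h(j)=\min\{d(x,j),\ m+d(y,j)\}
\end{equation}
for all $j\in[n]$. When this holds, $A(\bar\rho)=I_m$ and $B(\bar\rho)=I_{m-1}^c$. By \eqref{e:dual}, we conclude that $\rho^h\in U(R)$ if and only if \eqref{e:threshold} holds and \eqref{e:formula} holds on $[n]$. These conditions determine $m$, and then $h$.

\emph{Existence.} Take $m$ as in \eqref{e:threshold}, and define $h$ by \eqref{e:formula} for all $j\in Q_0$. Its values are finite, and it satisfies \eqref{e:potential} by the triangle inequality. By the preceding paragraph, we need only check that $h(x)=0$ and $h(y)=m$. The definition gives $h(x)\leq0$ and $h(y)\leq m$. Choose $i\in I_m\setminus I_{m-1}$, so that
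\[
h(i)=d(x,i)=m+d(y,i).
\]
Then \eqref{e:potential} for the pairs $(x,i)$ and $(y,i)$ gives $h(x)\geq0$ and $h(y)\geq m$.
\end{proof}

Now take a $K$-point of $X$ lying over an $R$-point of $\cM_0$. Since $U\to X$ is Zariski locally trivial, we have $X(K)=U(K)/T(K)$ and $X(R)=U(R)/T(R)$. Represent the point by $\rho\in U(K)$. Values of closed paths are functions on $\cM_0$, so they lie in $R$. Up to the action of $T(R)$, every element of $T(K)\cdot\rho$ has the form $\rho^h$ with $h(x)=0$. By Lemma \ref{l:limit}, the $K$-point therefore has exactly one extension to an $R$-point of $X$. This extension lies over the given $R$-point because $\cM_0$ is affine. By Theorem \ref{t:valuative}, $\pi$ is separated and proper. In particular, $X$ is a variety and $\pi$ is a resolution.

\subsubsection{Crepancy}

Since $\cM_0$ is normal, the proper birational map $\pi$ is an isomorphism over an open set whose complement has codimension at least two. The top exterior power of $\omega$ generates the canonical sheaf over this open set, and hence generates the canonical sheaf of $\cM_0$. It also generates the canonical sheaf of $X$. Thus $\pi^*K_{\cM_0}=K_X$, which completes the proof of Theorem \ref{t:general}. \qed

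\begin{thebibliography}{ADHL15}

\bibitem[ADHL15]{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface, \emph{Cox rings}, Cambridge Studies in Advanced Mathematics, vol.~144, Cambridge University Press, 2015.

\bibitem[AP16]{AP16}
M.~Arbo and N.~Proudfoot, \emph{Hypertoric varieties and zonotopal tilings}, Int. Math. Res. Not. IMRN (2016), no.~23, 7268--7301.

\bibitem[BBS83]{BBS83}
A.~Bia\l ynicki-Birula and A.~J. Sommese, \emph{Quotients by $\bC^*$ and $\mathrm{SL}(2,\bC)$ actions}, Trans. Amer. Math. Soc. \textbf{279} (1983), 773--800.

\bibitem[BCS23]{BCS23}
G.~Bellamy, A.~Craw, and T.~Schedler, \emph{Birational geometry of quiver varieties and other GIT quotients}, arXiv:2212.09623.

\bibitem[CB03]{CB03}
W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003), 55--79.

\bibitem[EF70]{EF70}
J.~Edmonds and D.~R. Fulkerson, \emph{Bottleneck extrema}, J. Combinatorial Theory \textbf{8} (1970), 299--306.

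\bibitem[Gro61]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{8} (1961).

\bibitem[GS11]{GS11}
T.~Gvozdeva and A.~Slinko, \emph{Weighted and roughly weighted simple games}, Math. Social Sci. \textbf{61} (2011), 20--30.

\bibitem[HS02]{HS02}
T.~Hausel and B.~Sturmfels, \emph{Toric hyperK\"ahler varieties}, Doc. Math. \textbf{7} (2002), 495--534.

\bibitem[Hub24]{Hubbard}
A.~Hubbard, \emph{All crepant resolutions of hyperpolygon spaces via their Cox rings}, arXiv:2406.04117.

\bibitem[KS25]{KS25}
D.~Kaplan and T.~Schedler, \emph{Nonprojective crepant resolutions of quiver varieties}, arXiv:2505.08624.

\bibitem[Mat86]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem[MN18]{MN18}
K.~McGerty and T.~Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. \textbf{212} (2018), 161--187.

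\bibitem[Sch03]{Schrijver}
A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Algorithms and Combinatorics, vol.~24, Springer, 2003.

\bibitem[Zha24]{Zhang}
X.~Zhang, \emph{Proper good quotients for $\mathbf{G}_m$-actions}, arXiv:2406.09912.

\end{thebibliography}

\end{document}
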